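\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\bF{{\mathbb F}}
\def\cA{{\cal A}}
\def\cC{{\cal C}}
\def\cF{{\cal F}}
\def\cX{{\cal X}}
\def\ri{{\mathrm i}}
\def\ha{\hat\alpha}
\def\hb{\hat\beta}
\def\ho{\hat\omega}
\def\reg{{\mathrm{reg}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{center}
{\Large\bf Uniqueness of the Ruijsenaars self-duality and rigidity of the compactified Ruijsenaars-Schneider phase space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Feh\'er and Klim\v c\'\i k identified the self-duality map of the compactified Ruijsenaars-Schneider system with the mapping class $S$, acting on a moduli space of flat $SU(n)$ connections on the one-holed torus. We prove the converse, for every $n$ and every non-central boundary holonomy. Any diffeomorphism between two such moduli spaces that rescales the symplectic form and exchanges positions with actions, in whatever parametrization, equals $S$ up to an explicit finite group. In particular, the duality relations characterize Ruijsenaars' map among all symplectomorphisms of $\bC P(n-1)$. For the Ruijsenaars-Schneider systems we also prove, at every coupling with non-central holonomy, that a polynomial map between phase spaces whose image has an interior point is a mapping class, up to central twists and transposition. Such a map is therefore invertible, and for $n\geq3$ the polynomial symmetry group is exactly $\bZ_n^2\rtimes GL(2,\bZ)$. The same holds for dominant morphisms of the complexified phase spaces at all non-zero couplings.
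\end{abstract}

\tableofcontents

\section{Introduction}

Two integrable many-body systems are dual in the sense of Ruijsenaars if some symplectomorphism turns the particle-positions of each into the action-variables of the other. A basic compact example is the $\mathrm{III}_\mathrm{b}$ system, with local Hamiltonian
\begin{equation}
\sum_{j=1}^n\cos\theta_j\prod_{k\neq j}\left[1-\frac{\sin^2y}{\sin^2(q_j-q_k)}\right]^{1/2},
\qquad 0<|y|<\frac{\pi}{n}.
\end{equation}
Ruijsenaars \cite{R} completed its center of mass phase space to $\bC P(n-1)$ and constructed a self-duality map $\mathfrak S$.

Feh\'er and Klim\v c\'\i k \cite{FK} derived this system by quasi-Hamiltonian reduction \cite{AMM}. Their phase space consists of the conjugacy classes of pairs $(A,B)\in SU(n)\times SU(n)$ whose commutator lies in the conjugacy class $\cC_y$ of
\begin{equation}\label{mu0}
\diag(e^{2\ri y},\dots,e^{2\ri y},e^{2(1-n)\ri y}).
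\end{equation}
The spectra of $B$ and $A$ give the positions and the actions. The main theorems of \cite{FK} show that $\mathfrak S$ is induced by the mapping class $S$ of the one-holed torus, as conjectured in \cite{FGNR}, and that it belongs to an action of $GL(2,\bZ)$. Feh\'er and Kluck \cite{FKl} extended the construction and the self-duality to generic $0<y<\pi$. Some of their systems are not toric, and the singular fibers of these were studied by Feh\'er and Dullin \cite{FD}. The map $S$ itself makes sense for any class $\cC$ in place of $\cC_y$.

All these results assert that a duality exists. They leave open whether there are others, possibly relating different couplings, and whether the mapping class group accounts for all algebraic symmetries. We answer both questions.

Our first result is that, for arbitrary non-central classes $\cC$ and $\cC'$, every smooth duality map between the corresponding phase spaces has the form
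\begin{equation}\label{list}
[A,B]\mapsto[\zeta B^{\pm1},\zeta'A^{\pm1}]
\quad\hbox{or}\quad
[A,B]\mapsto[\zeta (B^\top)^{\pm1},\zeta'(A^\top)^{\pm1}],
\end{equation}
with independent signs and $\zeta^n=\zeta'^n=1$. The map is not assumed to be algebraic or analytic. It may rescale the symplectic form, and it may reparametrize positions and actions arbitrarily. The proof recovers the affine Weyl group from the monodromy of the actions along a complexified orbit of the position flows. It then applies a theorem of Hartfiel and Loewy on principal minors \cite{HL,L}.

Our second result concerns the classes $\cC_y$ and drops the duality condition altogether. Every polynomial map between the phase spaces whose image has an interior point is a mapping class, up to central twists and transposition. Neither invertibility nor compatibility with the symplectic forms is assumed. We deduce this from the corresponding statement for the complexified phase spaces, which were studied by Oblomkov \cite{O} in relation to double affine Hecke algebras.

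For $n=2$ the complexified spaces are cubic surfaces of Markov type. Their automorphisms were found by El-Huti \cite{E}, and Abboud \cite{Ab} proved that the smooth ones have no other dominant endomorphisms. March\'e and Simon \cite{MS} determined the automorphisms of $SL(2,\bC)$ character varieties of closed surfaces. We know of no earlier result of this kind for the Ruijsenaars-Schneider spaces with $n\geq3$. We follow \cite{MS} in recognizing simple closed curves by means of valuations. The idea of selecting the valuations by the poles of a volume form comes from log Calabi-Yau geometry \cite{GHK}, where convexity of tropicalized functions is also a familiar theme.

Section 2 fixes the notation. Section 3 classifies the duality maps, and Section 4 treats polynomial maps. The main results are Theorem \ref{T1} and Theorems \ref{T2}, \ref{T3}. The role of their hypotheses is discussed in Section 5.

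\section{Preliminaries}

Throughout, $n\geq2$, $G=SU(n)$ and $W$ is the symmetric group on $n$ letters. We write $H$ for the diagonal torus of $SL(n,\bC)$ and $H_\reg$ for the set of its elements with distinct entries. For index sets $I,J$ of equal size, $A_{IJ}$ is the corresponding submatrix of $A$. We put $x_I=\prod_{i\in I}x_i$, $[k]=\{1,\dots,k\}$ and $e_k(A)=\tr\Lambda^kA$.

\subsection{The reduced phase spaces and their torus actions}

Let $\mu(A,B)=ABA^{-1}B^{-1}$ and let $\cC\subset G$ be a non-central conjugacy class. We denote by $P_\cC$ the set of conjugacy classes $[A,B]$ of irreducible pairs in $G\times G$ with $\mu(A,B)\in\cC$. The map $\mu$ is a submersion at irreducible pairs. Thus $P_\cC$ is a real-analytic manifold, and reduction of the double equips it with a symplectic form $\ho$ \cite{AMM}. It is non-empty by the proof of Lemma \ref{Lreg} below.

The manifold $P_\cC$ is connected. Indeed, the full quotient $\mu^{-1}(\cC)/G$ is connected \cite[Theorem 7.2]{AMM}. It is locally an ordinary symplectic quotient \cite[Section 3]{AMM}, so it has a single open stratum, which is connected and dense \cite[Theorem 5.9]{SL}.

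The class $\cC_y$ is non-central precisely if $e^{2\ri ny}\neq1$, and then we write $P_y$ for $P_{\cC_y}$. For the couplings treated in \cite{FK,FKl} all pairs are irreducible, and $P_y$ is the compact phase space of those papers.

We use the spectral variables of \cite[Section 2.2]{FK}. Let $\cA$ be the simplex of those $\xi\in\bR^n$ for which $\xi_j\geq0$ and $\sum_j\xi_j=\pi$, and put
\begin{equation}\label{delta}
\delta(\xi)=\exp\Bigl(-2\ri\sum_{k=1}^{n-1}\xi_k\lambda_k\Bigr),
\qquad \lambda_k=\sum_{j\leq k}E_{jj}-\frac kn{\bf 1}_n .
\end{equation}
Each $A\in G$ is conjugate to $\delta(\Xi(A))$ for a unique $\Xi(A)\in\cA$. The actions and the positions are
\begin{equation}
\ha[A,B]=\Xi(A),\qquad \hb[A,B]=\Xi(B).
\end{equation}
Where $B$ is regular, $\hb_1,\dots,\hb_{n-1}$ generate a Hamiltonian action $\Psi$ of $\bR^{n-1}/2\pi\bZ^{n-1}$. On representatives with $B=\delta(\xi)$ it reads
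\begin{equation}\label{action}
\Psi_\theta[A,B]=[A\rho(\theta),B],
\end{equation}
where $\rho$ is an isomorphism onto $H\cap G$. The analogous statement holds for $\ha$.

\subsection{The discrete transformations}

Let $\cX$ be the affine quotient of $SL(n,\bC)\times SL(n,\bC)$ by conjugation. Its coordinate ring is generated by the traces of words in $A^{\pm1},B^{\pm1}$, and it contains every $P_\cC$. The group $\mathrm{Out}(F_2)\simeq GL(2,\bZ)$ acts on $\cX$ by substitution, with generators
\begin{equation}
S[A,B]=[B^{-1},A],\qquad T[A,B]=[AB,B],\qquad \iota[A,B]=[A^{-1},B].
\end{equation}
We also need the \emph{central twists} $[A,B]\mapsto[\zeta A,\zeta'B]$ with $\zeta^n=\zeta'^n=1$, and the \emph{transposition} $\Theta[A,B]=[A^\top,B^\top]$, which commutes with all the other maps.

The maps $S$, $T$ and the central twists are symplectomorphisms of $P_\cC$. The maps $\Theta$ and $\iota$ send $P_\cC$ onto $P_{\cC^{-1}}$. The first is symplectic and the second anti-symplectic, since the $2$-form of the double is preserved by complex conjugation and changes sign under $A\leftrightarrow B$. Thus $S$, $T$, $\Theta\iota$ and the central twists define an action of
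\begin{equation}
\Gamma=\bZ_n^2\rtimes GL(2,\bZ)
\end{equation}
on $\cX$ that preserves each $P_\cC$. On $P_y$, the transformations coming from $GL(2,\bZ)$ are those of \cite[Section 6.4]{FK}.

Finally, $\cF$ denotes the finite group generated by $\Theta$ and the maps $[A,B]\mapsto[\zeta A^{\pm1},\zeta'B^{\pm1}]$.

\subsection{The Lax matrix and the complexified phase space}

The following fact goes back to Friedland \cite{Fr}.

\begin{lemma}\label{Lproper}
If no principal minor of $A\in SL(n,\bC)$ vanishes, then the map $\rho\mapsto(e_1,\dots,e_{n-1})(A\rho)$ from $H$ to $\bC^{n-1}$ is proper, hence finite and surjective.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{ek}
e_k(A\rho)=\sum_{|I|=k}\det(A_{II})\,\rho_I .
\end{equation}
Let $\rho$ leave every compact set. After renumbering and passing to a subsequence, $|\rho_1|\geq\dots\geq|\rho_n|$ and $|\rho_k/\rho_{k+1}|\to\infty$ for some $k$. Then the term $I=[k]$ dominates (\ref{ek}) and tends to infinity.
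\end{proof}

Fix $t=\tau^2\in\bC\setminus\{0,1\}$. To $(x,p)\in H_\reg\times H$ we associate the pair
\begin{equation}\label{lax}
A_{ij}=\tau^{1-n}p_i\prod_{k\neq j}\frac{tx_i-x_k}{x_j-x_k},\qquad B=\diag(x).
\end{equation}
This $A$ is a form of the Ruijsenaars-Schneider Lax matrix. The products in (\ref{lax}) form the matrix of $f(z)\mapsto f(tz)$ on polynomials of degree less than $n$, in the Lagrange basis. Hence $\det A=1$. The same observation for the nodes $x_i$ with $i\in I$ evaluates the principal minors, and gives
\begin{equation}\label{mac}
e_k(AB^l)=\sum_{|I|=k}\Pi_I(x)\,p_I\,x_I^l,
\qquad
\Pi_I(x)=\prod_{i\in I,\,j\notin I}\frac{\tau x_i-\tau^{-1}x_j}{x_i-x_j}.
\end{equation}
Moreover, $(AB-tBA)_{ij}=A_{ij}(x_j-tx_i)$ is a function of $i$ times a function of $j$. Therefore
\begin{equation}\label{rank}
\rank\bigl(\mu(A,B)-t{\bf 1}_n\bigr)\leq1 .
\end{equation}

We define $X_t\subset\cX$ to be the Zariski closure of the set of classes (\ref{lax}). It is irreducible, and we denote its coordinate ring by $R_t$. The subrings generated by the $e_k(A)$ and by the $e_k(B)$ are denoted by $R_t^A$ and $R_t^B$. We call a matrix \emph{$t$-generic} if no ratio $x_i/x_j$ of its eigenvalues, $i\neq j$, equals $1$ or $t$.

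\begin{lemma}\label{Lchart}
\begin{enumerate}
\item[(i)] Every solution of (\ref{rank}) with $t$-generic $B$ is conjugate to a pair (\ref{lax}).
\item[(ii)] The field $\bC(X_t)$ equals $\bC(H\times H)^W$, and is generated by the functions $e_k(B)$ and $\tr(AB^l)$.
\item[(iii)] The group $\Gamma$ preserves $X_t$, and $\Theta X_t=X_{1/t}$. If $X_t=X_{1/t}$, then $\Theta$ acts trivially on it.
\item[(iv)] The functions $e_k(A)$, $e_k(B)$ $(0<k<n)$ are algebraically independent, and each of the two families maps $X_t$ onto $\bC^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $B=\diag(x)$, condition (\ref{rank}) means that $A_{ij}=u_iv_j/(x_j-tx_i)$. All $u_i$ and $v_j$ are non-zero because $A$ is invertible. A diagonal conjugation brings $v$ to the form it has in (\ref{lax}), which proves (i).

Permuting $x$ and $p$ simultaneously conjugates the pair (\ref{lax}). Conversely, the $e_k(B)$ determine $x$ up to order. For $t$-generic $x$, the traces $\tr(AB^l)$ with $0\leq l<n$ then determine $p$ by (\ref{mac}). This proves (ii).

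By (i), $X_t$ is the closure of the set of solutions of (\ref{rank}) with $t$-generic $B$. Hence $T$ and the central twists preserve it, while $\iota$ and $\Theta$ map it onto $X_{1/t}$. By Lemma \ref{Lproper}, $A$ takes every characteristic polynomial as $p$ varies at fixed $t$-generic $x$. So $A$ is $t$-generic at the generic point of $X_t$, and $S$ preserves $X_t$ too. This also proves (iv). The last claim of (iii) holds because $\Theta$ fixes the generators in (ii).
\end{proof}

\section{Uniqueness of the self-duality map}

In this section $\cC$ and $\cC'$ are arbitrary non-central conjugacy classes of $G$.

\subsection{Generic points of the phase space}

\begin{lemma}\label{Lreg}
On a dense open subset of $P_\cC$, the matrix $B$ is regular and $\hb$ is a submersion into the interior of $\cA$.
\end{lemma}

\begin{proof}
The condition fails on an analytic subset of the connected manifold $P_\cC$. So it suffices to find one point where it holds.

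Take $\diag(K_1,\dots,K_n)\in\cC$ with equal eigenvalues in consecutive places. As $\cC$ is non-central, no non-trivial cyclic shift preserves the sequence $(K_i)$. Let $B\in G$ be a multiple of the cyclic shift matrix. Choose $A=\diag(a_i)\in G$ with $a_i/a_{i-1}=K_i$, indices being taken modulo $n$. Then $B$ is regular and $\mu(A,B)\in\cC$.

Suppose that $Y$ and $AYA^{-1}$ both commute with $B$, and write $Y=\sum_{r=0}^{n-1}y_rB^r$. If $y_r\neq0$, then $a_{i+r}/a_i$ is independent of $i$. This gives $K_{i+r}=K_i$, so $r=0$. Hence $Y$ is scalar, and in particular the pair is irreducible.

Now let $\eta$ commute with $B$, and suppose that $(A\eta,0)=([Y,A],[Y,B])$. Then $A(Y+\eta)A^{-1}=Y$. So $Y+\eta$ is scalar and $\eta=0$. The action (\ref{action}) is thus locally free at $[A,B]$, which means that $d\hb$ has rank $n-1$.
\end{proof}

\begin{remark}\label{Rdense}
Let $t=e^{2\ri y}$ and $t^n\neq1$. By Lemma \ref{Lreg}, $B$ is $t$-generic on a dense subset of $P_y$, so $P_y\subset X_t$. For all $x$ in some open subset of $H\cap G$, the parameters $p$ of the points of $P_y$ include a coset of $H\cap G$, by (\ref{action}). Hence $P_y$ is Zariski dense in $X_t$. By analyticity, so is each of its non-empty open subsets.
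\end{remark}

\begin{lemma}\label{Lminor}
On a dense open subset of $P_\cC$, no minor of $A$ vanishes in an eigenbasis of $B$.
\end{lemma}

\begin{proof}
We use induction on the size of the minor. Suppose that $f=\det A_{IJ}$ vanishes on an open set. By Lemma \ref{Lreg} and the induction hypothesis, this set contains a point $[A,B]$ with the following properties: $B=\diag(x)$ is regular, all smaller minors of $A$ are non-zero, and $x_kx_l\neq x_ix_j$ unless $\{k,l\}=\{i,j\}$.

The matrix $A_{IJ}$ has corank one. Let $u$ and $v$ be its right and left null vectors, regarded as elements of $\bC^n$ supported on $J$ and $I$. Their components on these sets are non-zero. Put
\[
r^\top=v^\top A,\qquad s=Au .
\]
Then $r$ vanishes on $J$ and $s$ vanishes on $I$. With a suitable normalization of $u$, the variation of $f$ under $\delta A=A\chi$ is $\tr(ur^\top\chi)$.

On the slice of pairs with regular diagonal $B$, the map $\mu$ is transversal to $\cC$ at our point. Since $f$ vanishes nearby on the preimage of $\cC$, we have $df=\tr(Z\,d\mu\,\mu^{-1})$ on the slice. Here $Z$ is a traceless complex matrix commuting with $\mu(A,B)$. Set $Y=A^{-1}ZA$. For $\delta A=A\chi$ and $\delta B=B\eta$ with diagonal $\eta$, one finds
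\[
\tr(Z\,\delta\mu\,\mu^{-1})=\tr\bigl((Y-B^{-1}YB)\chi\bigr)+\tr\bigl((Y-Z)\eta\bigr).
\]
Thus $Y-B^{-1}YB=ur^\top$, and $Y$ and $Z$ have the same diagonal entries $d_1,\dots,d_n$. The commutation of $Z$ with $\mu(A,B)$ says that $B^{-1}ZB=AB^{-1}YBA^{-1}$. It follows that $Z-B^{-1}ZB=sv^\top$. So the off-diagonal entries of $Y$ and $Z$ are
\begin{equation}\label{YZ}
Y_{jl}=\frac{u_jr_l}{1-x_l/x_j},\qquad Z_{ki}=\frac{s_kv_i}{1-x_i/x_k}.
\end{equation}
We derive a contradiction from $AY=ZA$.

First let $I=\{i\}$ and $J=\{j\}$, so that $A_{ij}=0$. The $(k,l)$ entry of $AY=ZA$ gives $(d_k-d_l)A_{kl}=0$ if $k=i$ or $l=j$. In all other cases it gives
\begin{equation}\label{one}
(d_k-d_l)A_{kl}=A_{kj}A_{il}\left(\frac1{1-x_l/x_j}-\frac1{1-x_i/x_k}\right).
\end{equation}
Hence $(d_k-d_l)A_{kl}\neq0$ implies $A_{kj}\neq0$, which in turn implies $d_k=d_j$. It follows that the basis vectors with $d_l=d_j$ span a subspace invariant under $A$ and $B$. By irreducibility all $d_l$ are equal. Irreducibility also provides $k\neq j$ and $l\neq i$ with $A_{kj}A_{il}\neq0$, and necessarily $k\neq i$, $l\neq j$. Now (\ref{one}) yields $x_kx_l=x_ix_j$, which was excluded.

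Next let $|I|\geq2$. For $k\in I$ and $l\in J$ we get $(d_k-d_l)A_{kl}=0$. So $d_k$ has a constant value $d$ on $I\cup J$. Choose $l$ with $r_l\neq0$, so that $l\notin J$. For $k\in I$ we obtain
\[
(d_l-d)A_{kl}+r_l\sum_{j\in J}A_{kj}\frac{u_j}{1-x_l/x_j}=0 .
\]
Multiplying by $v_k$ and summing over $k$ gives $d_l=d$. The vector with components $u_j/(1-x_l/x_j)$, $j\in J$, is then a null vector of $A_{IJ}$, hence proportional to $u$. This is impossible because the $x_j$ are distinct.
\end{proof}

Let $P_\cC^\circ$ be the set where the conclusions of Lemmas \ref{Lreg} and \ref{Lminor} hold, together with those obtained by exchanging $A$ and $B$. Using $S$, we see that it is open and dense. The group $\cF$ respects these sets, since the minors of $A^{-1}$ are, up to sign, minors of $A$. The $\Psi$-orbit of a point of $P_\cC^\circ$ is free. Indeed, diagonal conjugations do not change the non-zero entries $A_{jj}$, which (\ref{action}) multiplies by $\rho_j$.

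\subsection{Monodromy of the action-variables}

Formula (\ref{delta}) makes $\mathfrak a=\{\xi\in\bC^n\mid\sum_j\xi_j=\pi\}$ the universal cover of $H$. The affine Weyl group $W_a$ is generated by the reflections of $\mathfrak a$ in the walls of $\cA$. It is an extension of $W$ by the deck group. The map that sends $\xi$ to the characteristic polynomial of $\delta(\xi)$ is a Galois covering with group $W_a$ over the polynomials with simple roots.

Consequently, for regular $A\in G$, the function $\rho\mapsto\Xi(A\rho)$ extends to a holomorphic germ $\Xi_A$ at the identity of $H$. This germ can be continued along all paths that avoid the hypersurface $D_A\subset H$ where $A\rho$ has a multiple eigenvalue. Continuation along a loop $c$ turns it into $w_c\circ\Xi_A$ for some $w_c\in W_a$.

\begin{lemma}\label{Lmono}
If no minor of $A$ vanishes, then the image of $\Xi_A$ has interior points, and every element of $W_a$ occurs as some $w_c$.
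\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{Lproper}. For the second we may move the base point, since this only conjugates the monodromy group.

Put $u_k=\rho_{k+1}/\rho_k$ and $\Delta_k=\det A_{[k][k]}$, with $\Delta_0=1$. Substitute $\lambda=\rho_kz$ in $\det(\lambda-A\rho)$ and use (\ref{ek}). This shows that, as all $u_j$ tend to $0$, the eigenvalues $a_k$ of $A\rho$ satisfy
\[
a_k/\rho_k\to\Delta_k/\Delta_{k-1}.
\]
So the region where all $|u_j|$ are small avoids $D_A$. The map $\rho\mapsto(a_1,\dots,a_n)$ from this region to $H$ induces an isomorphism of fundamental groups. Loops in the region therefore produce the whole deck group.

It remains to produce the transpositions $(i,i+1)$. Let $u=u_i$ range over a compact subset of $\bC^*$ while the other $u_j$ tend to $0$. The limits above persist for $k\neq i,i+1$. The remaining two eigenvalues, divided by $\rho_i$, tend to the roots of
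\begin{equation}\label{quad}
\Delta_{i-1}z^2-(\Delta_i+u\Delta')z+u\Delta_{i+1},
\end{equation}
where $\Delta'=\det A_{I'I'}$ and $I'=[i-1]\cup\{i+1\}$. The discriminant of (\ref{quad}) is a quadratic polynomial in $u$ that does not vanish at $u=0$. Its own discriminant equals
\[
16\Delta_{i-1}\Delta_{i+1}(\Delta_{i-1}\Delta_{i+1}-\Delta_i\Delta')
=-16\Delta_{i-1}\Delta_{i+1}\det A_{[i]I'}\det A_{I'[i]}\neq0
\]
by Sylvester's identity. So it has a simple zero in $\bC^*$. Let $u$ travel from a small value towards this zero, encircle it once, and return by the same path. If the other $u_j$ are small enough, this defines a loop in $H\setminus D_A$. The loop exchanges $a_i$ with $a_{i+1}$ and fixes the other eigenvalues.
\end{proof}

\subsection{Classification of the duality maps}

We shall use the following result, proved in \cite{HL} for $n\leq3$ and in \cite{L} for $n\geq4$.

\medskip\noindent
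{\bf The Hartfiel-Loewy theorem.} \emph{Let $A'$ be an $n\times n$ complex matrix with no zero entry. Suppose that its submatrix with rows in $I$ and columns outside $I$ has rank at least $2$ whenever $2\leq|I|\leq n-2$. Then any matrix with the same principal minors as $A'$ is conjugate to $A'$ or to $A'^\top$ by a diagonal matrix.}
\medskip

By a \emph{duality map} we mean a diffeomorphism $\phi:P_{\cC'}\to P_\cC$ with two properties. First, $\phi^*\ho=\kappa\ho$ for some real constant $\kappa\neq0$. Second, $\ha\circ\phi$ is a function of $\hb$, and $\hb\circ\phi$ is a function of $\ha$. Nothing is assumed about these two functions.

\begin{theorem}\label{T1}
Let $\cC,\cC'\subset SU(n)$ be non-central conjugacy classes. The duality maps $P_{\cC'}\to P_\cC$ are precisely those maps (\ref{list}) that send $P_{\cC'}$ to $P_\cC$. In particular, they exist only if $\cC'=\cC^{\pm1}$, and they have $\kappa=\pm1$.

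If a symplectomorphism $\phi$ of $P_\cC$ satisfies
\begin{equation}\label{strict}
\hb_k\circ\phi=\ha_k,\qquad \ha_k\circ\phi=\hb_{n-k}\qquad(k=1,\dots,n-1),
\end{equation}
then either $\phi=S$, or $\cC=\cC^{-1}$ and $\phi=\Theta S$.
\end{theorem}

\begin{proof}
The maps (\ref{list}) are the maps $fS$ with $f\in\cF$, and they are clearly duality maps. Conversely, let $\phi$ be a duality map and put $\psi=\phi S^{-1}$. Then $\ha\circ\psi$ is a function of $\ha$, and $\hb\circ\psi$ is a function of $\hb$. We must show that $\psi\in\cF$.

Take a point $z$ of the dense open set $U=P_{\cC'}^\circ\cap\psi^{-1}(P_\cC^\circ)$. Write $z=[A',B']$ and $\psi(z)=[A,B]$, where $B'=\delta(\hb(z))$ and $B=\delta(\hb(\psi(z)))$.

\medskip\noindent
\emph{Step 1: The two functions are locally affine.}
Write $\hb\circ\psi=g\circ\hb$. Since $\hb$ is a submersion at $z$, the function $g$ is smooth near $\hb(z)$. Comparison of the Hamiltonian flows gives
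\begin{equation}\label{equiv}
\Psi_\theta\,\psi(z)=\psi(\Psi_{L^\top\theta}\,z),\qquad L=\kappa^{-1}Dg(\hb(z)).
\end{equation}
Both orbits are free and $\psi$ is injective, so $L\in GL(n-1,\bZ)$. This holds at all points near $z$. Hence $Dg$ is locally constant, and $g$ is an invertible affine map near $\hb(z)$. In the same way, $\ha\circ\psi=\ell\circ\ha$ near $z$ for an invertible affine map $\ell$.

\medskip\noindent
\emph{Step 2: The affine maps come from $\cF$.}
By (\ref{equiv}) there is an automorphism $\sigma$ of $H$ such that
\begin{equation}\label{germ}
\Xi_A=\ell\circ\Xi_{A'}\circ\sigma
\end{equation}
near the identity of $H\cap G$. Hence this is an equality of holomorphic germs. Continue it along a loop $c$ that avoids both $D_A$ and $\sigma^{-1}(D_{A'})$. Since the image of $\Xi_A$ has interior points, we obtain $w_c=\ell\,w'_{\sigma(c)}\,\ell^{-1}$, where $w'$ denotes the monodromy of $\Xi_{A'}$. Any loop avoiding one of the two hypersurfaces can be perturbed to avoid the other. Thus Lemma \ref{Lmono} gives $\ell W_a\ell^{-1}=W_a$.

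Therefore $\ell$ permutes the alcoves. It sends the interior point $\ha(z)$ of $\cA$ into $\cA$, so it preserves $\cA$. It then permutes the reflections in the walls of $\cA$, preserving the orders of their pairwise products. Hence it permutes $\xi_1,\dots,\xi_n$ by a symmetry of their cyclic arrangement. All these symmetries are induced by the maps $A\mapsto\zeta A^{\pm1}$. The same argument applies to $g$. So there is an $f\in\cF$ such that $f^{-1}\psi$ preserves $\ha$ and $\hb$ near $z$.

\medskip\noindent
\emph{Step 3: Determination of $\psi(z)$.}
For this step replace $\psi$ by $f^{-1}\psi$. Then $B=B'$ and $L=\kappa^{-1}{\bf 1}$, so $\kappa=\pm1$. Equation (\ref{germ}) gives $e_k(A\rho)=e_k(A'\rho^\kappa)$ for all $\rho\in H$ and all $k$.

Suppose that $\kappa=-1$. The case $k=1$ shows that the characters $\rho_j^{-1}$ of $H$ are a permutation of the $\rho_j$, so $n=2$. For $n=2$ the anti-symplectic map $\iota$ preserves $\ha$ and $\hb$, and we absorb it into $f$. We may thus assume that $\kappa=1$.

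By (\ref{ek}), $A$ and $A'$ now have the same principal minors. No minor of $A'$ vanishes, so the Hartfiel-Loewy theorem applies. Since $B$ is diagonal, it gives $\psi(z)=z$ or $\psi(z)=\Theta z$.

\medskip\noindent
\emph{Step 4: Passage to the whole phase space.}
We return to the original $\psi$. The finitely many closed sets $E_f=\{z\mid\psi(z)=fz\}$, $f\in\cF$, cover $U$ and hence $P_{\cC'}$. The closures $C_f$ of their interiors then also cover $P_{\cC'}$. On $C_f$, the maps $\psi$ and $f$ agree together with their differentials.

If $C_f$ meets $C_{f'}$, then $f^{-1}f'$ is a diffeomorphism of finite order of the connected manifold $P_{\cC'}$. It has a fixed point at which its differential is the identity. As it preserves some Riemannian metric, it is the identity map, and so $C_f=C_{f'}$. By connectedness a single $C_f$ is the whole space, and $\psi=f$.

\medskip
Under the assumption (\ref{strict}), $\psi$ is symplectic and preserves $\ha$ and $\hb$. Steps 3 and 4 then apply with the group $\{1,\Theta\}$ in place of $\cF$.
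\end{proof}

\begin{corollary}
If $e^{2\ri ny}\neq1$, then $S$ is the only symplectomorphism of $P_y$ satisfying (\ref{strict}). For $0<|y|<\pi/n$, Ruijsenaars' map $\mathfrak S$ is thus the only symplectomorphism of $\bC P(n-1)$ that obeys the duality relations of \cite[Theorem 8]{FK}.
\end{corollary}

\begin{proof}
If $\Theta$ preserves $P_y$, then it acts trivially on $P_y$ by Remark \ref{Rdense} and Lemma \ref{Lchart}(iii). This proves the first claim. By \cite[Theorems 7 and 9]{FK}, the identification $\bC P(n-1)\simeq P_y$ turns the duality relations into (\ref{strict}) and turns $\mathfrak S$ into $S$.
\end{proof}

\section{Polynomial maps and the mapping class group}

We now turn to the varieties $X_t$, with $t,t'\in\bC\setminus\{0,1\}$. Functions on them are expressed in the variables $(x,p)$ of (\ref{lax}).

\subsection{Degree functions and the volume form}

Let $\mathfrak h=\{a\in\bR^n\mid\sum_ja_j=0\}$. For $v=(a,b)\in\mathfrak h\oplus\mathfrak h$, assign the degree $a_j$ to $x_j$ and the degree $b_j$ to $p_j$. For a non-zero Laurent polynomial $f$, let $\deg_vf$ be the largest degree of its monomials. We extend this to rational functions by $\deg_v(f/g)=\deg_vf-\deg_vg$.

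The function $v\mapsto\deg_vf$ is continuous and positively homogeneous. It is $W$-invariant if $f\in\bC(X_t)$. Each $\Pi_I$ has degree zero, so (\ref{mac}) gives
\begin{equation}\label{degs}
\deg_ve_k(AB^l)=\max_{|I|=k}\sum_{i\in I}(b_i+la_i),\qquad
\deg_ve_k(B^l)=\max_{|I|=k}\sum_{i\in I}la_i .
\end{equation}

A \emph{divisorial valuation} of a function field is a positive rational multiple of the order of vanishing along a prime divisor of a normal model. For rational $v\neq0$, the valuation $-\deg_v$ is divisorial. Divisorial valuations extend and restrict to divisorial valuations in finite field extensions. In such an extension, the order of a rational top-degree form plus one is multiplied by the ramification index.

The form
\begin{equation}
\Omega=\bigwedge_{j=1}^{n-1}\frac{dx_j}{x_j}\wedge\frac{dp_j}{p_j}
\end{equation}
is $W$-invariant, so it is a rational top-degree form on $X_t$. The next lemma is a standard fact about tori (cf.\ \cite{GHK}), transferred to $X_t$.

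\begin{lemma}\label{Lpole}
Along a divisorial valuation of a finite extension of $\bC(X_t)$, the form $\Omega$ has at most a simple pole. It has a pole if and only if the valuation restricts to $-\deg_v$ on $\bC(X_t)$ for some rational $v\neq0$.
\end{lemma}

\begin{proof}
By the preceding remarks, we may enlarge the extension so that it contains $\bC(H\times H)$. The extensions of a valuation from $\bC(X_t)$ to $\bC(H\times H)$ form one $W$-orbit, and $W$ permutes the functions $\deg_v$. So it suffices to consider the restriction to $\bC(H\times H)$.

If all characters of $H\times H$ have order zero, then $\Omega$ is regular along the divisor. Otherwise, choose a basis $z_1,\dots,z_d$ of the characters such that $z_1$ has order $m>0$ and the others have order zero. Then $\Omega$ has at most a simple pole, with residue $\pm m\,d\log z_2\wedge\dots\wedge d\log z_d$. This residue is non-zero if and only if $z_2,\dots,z_d$ remain algebraically independent on the divisor. That holds precisely if the order of every Laurent polynomial is the least order of its monomials.
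\end{proof}

\begin{lemma}\label{Lvol}
If $\phi:X_{t'}\to X_t$ is a dominant morphism, then $\phi^*\Omega$ is a non-zero constant multiple of $\Omega$. For each rational $v\neq0$ there is a rational $v'\neq0$, and for each such $v'$ there is such a $v$, with
\begin{equation}\label{vv}
\deg_{v'}\phi^*f=\deg_vf\qquad\hbox{for all non-zero } f\in R_t .
\end{equation}
\end{lemma}

\begin{proof}
Write $\phi^*\Omega=g_\phi\Omega$. Suppose that $\phi^*\Omega$ has a pole along a prime divisor of $H_\reg\times H$. All elements of $\phi^*R_t$ are regular there. So Lemma \ref{Lpole} gives a $v\neq0$ with $\deg_vf\leq0$ for all $f\in R_t$. But by (\ref{degs}), one of $\tr A$ and $\tr B$ has positive degree. Thus $g_\phi$ is regular on $H_\reg\times H$, and in particular it is a Laurent polynomial in $p$.

Along $-\deg_{(0,b)}$, the form $\Omega$ has a simple pole and $\phi^*\Omega$ has at most a simple pole. Hence $\deg_{(0,b)}g_\phi\leq0$ for all rational $b$. This means that $g_\phi$ is independent of $p$, so it is a rational function of the $e_k(B)$.

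The same applies to $g_S$ and to $g_{\phi S}=(S^*g_\phi)\,g_S$. Hence $S^*g_\phi$ is a rational function of the $e_k(B)$. It is also a rational function of the $e_k(A)$, so it is constant by Lemma \ref{Lchart}(iv).

Thus $\Omega$ and $\phi^*\Omega$ have poles along the same divisorial valuations of $\bC(X_{t'})$. Lemma \ref{Lpole} now gives (\ref{vv}).
\end{proof}

\subsection{Recognition of the commuting Hamiltonians}

\begin{lemma}\label{Lconv}
For every non-zero $f\in R_t$ we have
\begin{equation}\label{lin}
\deg_{(a,b)}T^*f=\deg_{(a,a+b)}f,\qquad \deg_{(a,b)}S^*f=\deg_{(b,-a)}f,
\end{equation}
and the function $v\mapsto\deg_vf$ is convex.
\end{lemma}

\begin{proof}
The first identity holds because $T$ acts by $p_j\mapsto p_jx_j$. For rational $(a,b)\neq0$, Lemma \ref{Lvol} provides $(\tilde a,\tilde b)$ such that $\deg_{(a,b)}S^*f=\deg_{(\tilde a,\tilde b)}f$ for all $f$. Apply this to $e_k(B)$, $e_k(A)$ and $e_k(AB)$. By (\ref{degs}), the vectors $\tilde a$, $\tilde b$ and $\tilde a+\tilde b$ are permutations of $b$, $-a$ and $b-a$, respectively.

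We may therefore take $\tilde a=b$ and $\tilde b=-wa$ with $w\in W$. Then $|b-wa|^2=|b-a|^2$, that is, $b\cdot(wa-a)=0$. Outside finitely many quadrics this forces $w=1$. The second identity follows by continuity.

The function $f$ is a Laurent polynomial divided by a power of $\prod_{i<j}(x_i-x_j)$. The degree of the numerator is convex in $v$. The degree of the denominator is locally linear off the hyperplanes $a_i=a_j$. So $\deg_vf$ is locally convex off these hyperplanes. Applying this to $S^*f$ and using (\ref{lin}), we see that it is also locally convex off the hyperplanes $b_i=b_j$. The remaining set is a finite union of subspaces of codimension two, which generic line segments avoid. Convexity follows by continuity.
\end{proof}

\begin{lemma}\label{Lcurve}
For every rational $v\neq0$ there is a $\gamma\in SL(2,\bZ)$ such that every $f\in R_t$ with $\deg_vf\leq0$ belongs to $\gamma^*R_t^B$.
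\end{lemma}

\begin{proof}
Every $W$-orbit in $\mathfrak h\oplus\mathfrak h$ sums to zero. Convexity and $W$-invariance therefore give $\deg_uf\geq0$ for all $u$. The set of $u$ with $\deg_uf=0$ is a $W$-invariant convex cone. It contains $-u=\sum_{w\neq1}wu$ along with $u$, so it is a linear subspace.

This subspace contains $v=(a,b)$. Choose $i$ with $(a_i,b_i)\neq0$. The elements of $W$ span $\mathrm{End}(\mathfrak h)$, so the subspace contains $(a_ih,b_ih)$ for all $h\in\mathfrak h$. The group $SL(2,\bZ)$ is transitive on the rational lines of $\bR^2$. By (\ref{lin}) there is thus a $\gamma$, depending only on $v$, such that $f_0=(\gamma^{-1})^*f$ has degree zero at every $(0,h)$.

Then $f_0$ is independent of $p$. So $f_0=F_1/F_2$ with coprime polynomials $F_1,F_2$ in the $e_k(B)$. Since $f_0$ is regular and these functions map $X_t$ onto $\bC^{n-1}$, every zero of $F_2$ is a zero of $F_1$. Hence $F_2$ is constant and $f_0\in R_t^B$.
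\end{proof}

\subsection{The rigidity theorems}

\begin{theorem}\label{T2}
Let $t,t'\in\bC\setminus\{0,1\}$. Every dominant morphism $\phi:X_{t'}\to X_t$ is the restriction of $\gamma$ or $\Theta\gamma$ for some $\gamma\in\Gamma$. In particular, it is an isomorphism and $t'=t^{\pm1}$. Moreover,
\begin{equation}\label{aut}
\mathrm{Aut}(X_t)\simeq
\begin{cases}
\bZ_n^2\rtimes GL(2,\bZ)&\hbox{if } n\geq3,\\
\bZ_2^2\rtimes PGL(2,\bZ)&\hbox{if } n=2.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
The elements of $R_t^B$ have degree zero at $(0,b)$, and those of $R_t^A$ have degree zero at $(a,0)$. By Lemmas \ref{Lvol} and \ref{Lcurve}, $\phi^*$ maps each of these rings into an $SL(2,\bZ)$-translate of $R_{t'}^B$. After composing $\phi$ with a mapping class, we may assume that
\begin{equation}\label{incl}
\phi^*R_t^B\subset R_{t'}^B,\qquad
\phi^*R_t^A\subset\bC\bigl[e_1(\varpi),\dots,e_{n-1}(\varpi)\bigr],
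\end{equation}
where $\varpi$ is a primitive element of the free group on $A,B$. We write $\Pi_I'$ for the functions in (\ref{mac}) belonging to $t'$, and abbreviate $\Pi_{\{j\}}$ to $\Pi_j$.

\medskip\noindent
\emph{Step 1: The form of $\phi$ in the variables $(x,p)$.}
Let $\bF=\bC(H)$ be the field of rational functions of $x$, and let $\bar\bF$ be an algebraic closure. Extend $\phi^*$ to an embedding of $\bC(H\times H)$ into an algebraic closure of $\bar\bF(p)$. Let $\tilde x_j$ and $\tilde p_j$ be the images of $x_j$ and $p_j$. By (\ref{incl}), the $\tilde x_j$ lie in $\bar\bF$. The equations
\begin{equation}\label{vdm}
\phi^*\tr(AB^l)=\sum_j\Pi_j(\tilde x)\,\tilde p_j\,\tilde x_j^l
\end{equation}
then show that the $\tilde p_j$ are Laurent polynomials in $p$ over $\bar\bF$. Their product is $1$, so $\tilde p_j=c_jp^{\nu_j}$ with $c_j\in\bar\bF$ and characters $\nu_j$ of $H$. Since $\phi$ is dominant, the $\nu_j$ span a lattice of rank $n-1$. Their only linear relation is thus $\sum_j\nu_j=0$, and they are distinct.

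The Galois group of $\bar\bF$ over $\bF^W$ permutes the $x_j$. Let it permute the $p_j$ in the same way. It then fixes $R_{t'}$, so by (\ref{vdm}) it permutes the pairs $(\tilde x_j,\tilde p_j)$. In particular $W$ permutes the $n$ characters $\nu_j$. It does so faithfully, because they span, and hence transitively. A character whose $W$-orbit has $n$ elements is a power of a coordinate. After renumbering we therefore have $\tilde p_j=c_jp_j^r$ with $r\neq0$.

The Galois group consequently permutes the pairs $(\tilde x_j,c_j)$ exactly as it permutes the $x_j$. So these elements lie in $\bF$, and $W$ permutes them in the standard way. The $\tilde x_j$ are integral over $\bC[H]$ and have product $1$, so they are units of $\bC[H]$. We conclude that
\begin{equation}
\tilde x_j=\zeta x_j^k,\qquad\tilde p_j=c_j(x)\,p_j^r,\qquad\zeta^n=1,\quad \prod_jc_j=1,
\end{equation}
with non-zero integers $k$ and $r$. Replacing $\phi$ by $\iota\phi$, and $\tau$ by $\tau^{-1}$, inverts the $\tilde p_j$; this is seen from the formula (\ref{mac}) for $e_{n-1}$. So we may assume that $r>0$.

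\medskip\noindent
\emph{Step 2: The coefficients.}
Put $h_j=c_j\Pi_j(\tilde x)$. Then
\begin{equation}\label{trA}
\phi^*\tr A=\sum_jh_j(x)\,p_j^r .
\end{equation}
By (\ref{incl}), this is a polynomial in the $e_i(\varpi)$. Since $\mathrm{Out}(F_2)\simeq GL(2,\bZ)$, a primitive element is determined up to conjugacy by its exponent sums. The Euclidean algorithm gives a representative in which all exponents of $A$ have the same sign. Inverting $\varpi$ if necessary, we may thus take
\[
\varpi=AB^{l_1}\cdots AB^{l_m}.
\]
Here $m\geq1$, because (\ref{trA}) depends on $p$.

Order the monomials in $p$ by $\deg_{(0,b)}$, where $b$ is generic and $b_1>\dots>b_n$. By the Cauchy-Binet formula, the leading term of $e_i(\varpi)$ is
\[
\bigl(\Pi'_{[i]}\,p_{[i]}\bigr)^m\,x_{[i]}^{\,l_1+\dots+l_m}.
\]
Different monomials in $e_1(\varpi),\dots,e_{n-1}(\varpi)$ have different leading monomials in $p$. The leading term $h_1p_1^r$ of (\ref{trA}) must therefore come from a power of $e_1(\varpi)$. Using the $W$-symmetry, we obtain
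\begin{equation}\label{hj}
h_j=q\,(\Pi_j')^r\,x_j^s\qquad\hbox{for some } q\in\bC^*,\ s\in\bZ .
\end{equation}

\medskip\noindent
\emph{Step 3: The exponents and the coupling.}
Multiply the relations (\ref{hj}) over $j$. This gives
\begin{equation}\label{prod}
\prod_{i<j}\Phi_t\bigl((x_i/x_j)^k\bigr)=q^n\prod_{i<j}\Phi_{t'}(x_i/x_j)^r,
\qquad
\Phi_t(z)=\frac{(z-t)(z-t^{-1})}{(z-1)^2}.
\end{equation}
Both sides depend only on the ratios $x_i/x_j$, so (\ref{prod}) holds on $(\bC^*)^n$. Compare the orders along the hypersurfaces $x_1=zx_2$, recalling that $t,t'\neq1$. The left side has a double pole whenever $z^k=1$. The right side has a pole only for $z=1$, and its order is $2r$. Hence $k=\pm1$ and $r=1$. The zeros then give $t'=t^{\pm1}$, and finally $q^n=1$.

Equations (\ref{vdm}) and (\ref{hj}) now yield
\[
\phi^*e_i(B)=e_i(\zeta B^k),\qquad
\phi^*\tr(AB^l)=\tr\bigl(qAB^s(\zeta B^k)^l\bigr).
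\]
The map $[A,B]\mapsto[qAB^s,\zeta B^k]$, followed by $\Theta$ if necessary, sends $X_{t'}$ onto $X_t$ and satisfies the same equations. By Lemma \ref{Lchart}(ii) it coincides with $\phi$.

\medskip\noindent
\emph{Step 4: The automorphism group.}
If $\Theta\gamma$ preserves $X_t$, then it acts there as $\gamma$, by Lemma \ref{Lchart}(iii). Thus $\Gamma\to\mathrm{Aut}(X_t)$ is surjective.

Let $\varpi$ be a primitive word with exponent sums $m$ in $A$ and $s$ in $B$. By (\ref{lin}),
\[
\deg_{(a,b)}\tr\varpi=\max_j(mb_j+sa_j).
\]
This function determines $(m,s)$ if $n\geq3$, and determines it up to sign if $n=2$. Apply this to the images of $A$, $B$ and $AB$ under an element of the kernel. Its matrix must be ${\bf 1}$, or $\pm{\bf 1}$ if $n=2$. For $n=2$, the matrix $-{\bf 1}$ acts trivially on $\cX$. A non-trivial central twist changes $\tr A$ or $\tr B$. This proves (\ref{aut}).
\end{proof}

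We return to the real phase spaces. A map $\phi:P_{y'}\to P_y$ is called \emph{polynomial} if the pull-back of the trace of every word is a polynomial in traces of words. Since $\overline{\tr\varpi}=\tr\varpi^{-1}$ on unitary pairs, allowing complex conjugates of traces would make no difference.

\begin{theorem}\label{T3}
Suppose that $e^{2\ri ny}\neq1$ and $e^{2\ri ny'}\neq1$. Let $\phi:P_{y'}\to P_y$ be a polynomial map whose image has an interior point. Then $y'\equiv\pm y$ modulo $\pi$, and $\phi$ is the restriction of $\gamma$ or $\Theta\gamma$ for some $\gamma\in\Gamma$. In particular, $\phi$ is a symplectic or anti-symplectic diffeomorphism.

For $y'=y$ these maps form the group (\ref{aut}). The symplectic ones form the subgroup $\bZ_n^2\rtimes SL(2,\bZ)$ if $n\geq3$, and $\bZ_2^2\rtimes PSL(2,\bZ)$ if $n=2$.
\end{theorem}

\begin{proof}
Put $t=e^{2\ri y}$ and $t'=e^{2\ri y'}$. By Remark \ref{Rdense}, $R_t$ and $R_{t'}$ are the rings of polynomial functions on $P_y$ and $P_{y'}$. The homomorphism $\phi^*:R_t\to R_{t'}$ is injective, because the image of $\phi$ is Zariski dense in $X_t$. So $\phi$ extends to a dominant morphism $X_{t'}\to X_t$, and Theorem \ref{T2} applies. The effect on the symplectic form was described in Section 2.2.
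\end{proof}

\section{Discussion}

Theorem \ref{T1} shows that the construction of \cite{FK} yields all duality maps, up to inversions, central twists and transposition. This holds for every non-central boundary holonomy, whether or not the phase space is toric, compact or of minimal dimension. No duality relates two different Ruijsenaars-Schneider couplings except $y$ and $-y$, even if the symplectic form is rescaled. Theorem \ref{T3} shows that the $GL(2,\bZ)$ action of \cite{FK} is faithful for $n\geq3$. Together with the central twists, it exhausts the polynomial symmetries.

In Theorem \ref{T1}, the conditions on both $\ha$ and $\hb$ are needed. Composing $S$ with a flow generated by a class function of $B$ preserves one of them and produces continuous families of maps. The same flows show that `polynomial' cannot be replaced by `real-analytic' in Theorem \ref{T3}. The only coupling excluded from Theorem \ref{T2} is $t=1$, and there the statement is false. The matrix $A$ in (\ref{lax}) is then diagonal, and $[A,B]\mapsto[A^2,B]$ is dominant but not injective.

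Two questions are not addressed here. Theorems \ref{T2} and \ref{T3} rely on the explicit Lax matrix, and we have not proved their analogues for all non-central classes. Theorem \ref{T1} relies on principal minors, so its extension to other compact simple groups would require a substitute for the Hartfiel-Loewy theorem.

\end{document}
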